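\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
{\Large\bf Stable exact solitons of the quintic complex Swift-Hohenberg equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.2cm}
{\bf 1. Introduction.}
A passively mode-locked laser whose gain spectrum is not parabolic is modelled by the quintic complex Swift-Hohenberg (S-H) equation \cite{SB98,SA02}. Ankiewicz, Maruno and Akhmediev found closed-form solitons of this equation \cite{AMA,MAA}, and left their stability open. Stable pulses have been seen in simulations \cite{SB98,SA02,Latas}, but we know of no stability theorem for the exact solutions. Experience with the complex Ginzburg-Landau equation (CGLE) is not encouraging. At anomalous dispersion its exact pulses are found to be unstable \cite{SAA,book}, apart from the marginal arbitrary-amplitude solitons, which have no linear loss \cite{AA}. In this work we prove that the S-H equation does have exponentially stable exact solitons.

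In the notation of \cite{AMA}, the equation is
\begin{equation}\label{sh}
i\psi_z+\frac D2\psi_{tt}+|\psi|^2\psi+(h+is)\psi_{tttt}+(\nu-i\mu)|\psi|^4\psi
=i\delta\psi+i\beta\psi_{tt}+i\epsilon|\psi|^2\psi .
\end{equation}
Here $z$ counts round trips and $t$ is the time across the pulse. Dispersion enters through $D>0$ and $h$, filtering through $\beta$ and $s>0$, and linear loss through $\delta$. The coefficients $\epsilon$ and $\mu$ give the nonlinear gain, and $\nu$ corrects the Kerr effect.

We treat all exact bright solitons of \cite{AMA} that lie near the nonlinear Schr\"odinger (NLS) limit and have a stable background. One real number decides their stability. To leading order, a soliton of inverse width $g$ is stable when
\begin{equation}\label{crit}
37\,s+\frac{3|\delta|}{g^4}+\frac{100\,h\beta}{D}<0,
\end{equation}
and unstable when the inequality is reversed. We also obtain stable solitons on an open set of all eight coefficients, so the constraints needed for a closed form can be dropped.

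The closest earlier results are those of Kapitula \cite{Kap} and Kapitula and Sandstede \cite{KS}, who proved the stability of CGLE pulses near the NLS limit. We follow them in treating separately the origin, the edges of the continuous spectrum, and the rest of the spectral plane. Their theorems do not cover eqn.(\ref{sh}), for two reasons. The fourth derivative is a singular perturbation. Also, eqn.(\ref{crit}) makes the loss a quantity of second order, no larger than the displacement of an eigenvalue emerging from an edge, so the direction of that displacement matters. We work with an integral form of the eigenvalue problem, a standard device used for the CGLE in \cite{GZL}.

\medskip
{\bf 2. Analysis.}
Measure $t$ in units of $1/g$, $z$ in units of $2/(Dg^2)$, and $\psi$ in units of the peak amplitude. This replaces $(\beta,\delta,s,h)$ by
\[
\theta=\Big(\frac{2\beta}{D},\ \frac{2\delta}{Dg^2},\ \frac{2g^2s}{D},\ \frac{2g^2h}{D}\Big).
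\]
From now on $\beta,\delta,s,h$ denote these four scaled numbers. With $\psi=\Psi e^{i\omega z}$ we have
\begin{equation}\label{F}
\Psi_z=F(\Psi):=(\delta-i\omega)\Psi+A\Psi_{tt}-S\Psi_{tttt}+E|\Psi|^2\Psi+N|\Psi|^4\Psi ,
\end{equation}
where $A=\beta+i$ and $S=s-ih$, while $E$ and $N$ are positive multiples of $\epsilon+i$ and $\mu+i\nu$.

The bright soliton of \cite{AMA} with chirp $d$ is
\[
f=\phi^{\,p},\qquad \phi=\sech t,\qquad p=1+id .
\]
It satisfies $f''=(p^2-p(p+1)\phi^2)f$ and $f''''=(p^4-Q\phi^2+P\phi^4)f$, where
\begin{align*}
Q&=p(p+1)(2p^2+4p+4)=20+46id+O(d^2),\\
P&=p(p+1)(p+2)(p+3)=24+50id+O(d^2).
\end{align*}
Hence $F(f)=0$ exactly when
\begin{equation}\label{exact}
i\omega=\delta+Ap^2-Sp^4,\qquad E=Ap(p+1)-SQ,\qquad N=SP .
\end{equation}
The real part of the first relation is
\begin{equation}\label{d}
\delta+\beta(1-d^2)-2d-s(1-6d^2+d^4)-4hd(1-d^2)=0 .
\end{equation}
For small $\theta$ this has exactly one small root $d$, and eqn.(\ref{exact}) then gives $\omega$, $E$ and $N$. As $\theta\to0$ we reach the NLS soliton, with $\omega=1$, $E=2i$ and $N=0$. Since $\im E>0$, every small $\theta$ comes from an equation of the form (\ref{sh}). For example, with $D=2$ and $g=1$ we take $\epsilon=\re E/\im E$ and $\mu+i\nu=N/(\im E)^2$. Thus $\theta$ labels all the exact bright solitons near the NLS limit.

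Put
\[
\eta=|\beta|+|\delta|+s,\qquad \Sigma=|\delta|+s+|h\beta| .
\]
The symbols $O$ and $o$ refer to $\theta\to0$, and $C$ denotes constants independent of $\theta$. From eqns.(\ref{exact}) and (\ref{d}),
\begin{equation}\label{exp}
\begin{gathered}
d=\tfrac12\beta+O(|\delta|+s)+o(\beta),\qquad \re E=\tfrac12\beta+O(|\delta|+s)+o(\beta),\\
\re N=24s+25h\beta+o(\Sigma).
\end{gathered}
\end{equation}

The largest growth rate on the zero background is $\delta_*=\max_{\xi\in\mathbb R}(\delta-\beta\xi^2-s\xi^4)$. Exponential stability requires $\delta_*<0$, and we assume this throughout. It means that $\delta<0$, and that $\beta^2<4s|\delta|$ if $\beta<0$.

We call $f$ {\it stable} if every solution of eqn.(\ref{F}) that starts close enough to $f$ in $H^2(\mathbb R)$ exists for all $z>0$, stays close to $f$, and converges exponentially in $H^2$ to some $e^{i\chi}f(t-t_0)$. Let $L$ be the linearization of $F$ at $f$, acting in $L^2$ with domain $H^4$.

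\medskip
{\bf Theorem.} {\it There is $\theta_0>0$ such that each $\theta$ with $|\theta|<\theta_0$, $s>0$ and $\delta_*<0$ determines a real number
\begin{equation}\label{Lam}
\Lambda=\tfrac43\,(37s+3|\delta|+50h\beta)+o(\Sigma)
\end{equation}
with the following properties.

(a) If $\Lambda>0$, then $L$ has a positive eigenvalue, and the family $e^{i\chi}f(t-t_0)$ is Lyapunov unstable. If $\Lambda=0$, the eigenvalue $0$ is not semisimple.

(b) If $\Lambda<0$, then $f$ is stable. The eigenvalue $0$ is double and semisimple, and the rest of the spectrum lies in $\re\lambda\le-\min(|\delta|,|\Lambda|/2)$.

(c) If $\Lambda<0$, then every equation (\ref{sh}) whose eight coefficients are close enough to the given ones has a stable soliton close to $f$.}

\medskip
In the original variables, the sign of the leading term of eqn.(\ref{Lam}) gives eqn.(\ref{crit}).

For small $\theta$, eqn.(\ref{Lam}) shows that $\Lambda\le0$ forces $h\beta<0$ and $|\delta|+s\le20|h\beta|$. Then $\beta<0$ is impossible, since it would give $\beta^2<4s|\delta|\le(|\delta|+s)^2\le400h^2\beta^2$. So $\Lambda\le0$ can occur only in the region
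\begin{equation}\label{reg}
h<0<\beta,\qquad |\delta|+s\le20|h|\beta .
\end{equation}
In this region $\delta_*=\delta$ and $|\delta|+s=o(\beta)$.

\medskip
{\bf 3.1 The linearized problem.}
We have
\[
Lw=(\delta-i\omega)w+Aw''-Sw''''+Uw+W\bar w,
\]
with $U=2E\phi^2+3N\phi^4$ and $W=(E+2N\phi^2)f^2$. This operator is real-linear. We complexify it by replacing $(w,\bar w)$ with an arbitrary pair $(u,v)$, again called $w$. A scalar function such as $if$ then stands for the pair $(if,-i\bar f)$, while spectral parameters multiply both components. The product $\ip aw=\re\int\bar aw\,dt$ extends to $\frac12\int(\bar au+av)\,dt$. We write $\|\cdot\|$ for the $L^2$ norm.

The eigenvalue problem $Lw=\lambda w$ is
\begin{equation}\label{ev}
\begin{aligned}
\zeta u-Au''+Su''''&=Uu+Wv, &\qquad \zeta&=\lambda-\delta+i\omega,\\
\tilde\zeta v-\bar Av''+\bar Sv''''&=\bar Uv+\bar Wu, &\tilde\zeta&=\lambda-\delta-i\omega .
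\end{aligned}
\end{equation}
The spectrum is symmetric about the real axis. We work in the half-plane $\Pi=\{\re\lambda>\delta_*\}$, where the left side of eqn.(\ref{ev}) has an inverse $R$ on $L^2$. Writing $Vw$ for the right side, the problem becomes $w=RVw$. Since $s>0$, $L$ generates an analytic semigroup. Since $V$ is relatively compact, the spectrum in $\Pi$ consists of isolated eigenvalues of finite multiplicity.

Put $\rho=\zeta/A$, $\sigma=S/A$ and $\Delta=(1-4\sigma\rho)^{1/2}$ with $\re\Delta\ge0$. Then
\[
\rho+\xi^2+\sigma\xi^4=\sigma(\xi^2+k^2)(\xi^2+K^2),\qquad
k^2=\frac{2\rho}{1+\Delta},\quad K^2=\frac{1+\Delta}{2\sigma}.
\]
For $\lambda\in\Pi$ this polynomial has no real zero, so we may take $\re k>0$ and $\re K>0$. The operator $R$ is convolution with $G_\lambda$ in the first component and with $\overline{G_{\bar\lambda}}$ in the second, where, for $\Delta\ne0$,
\begin{equation}\label{G}
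G_\lambda(t)=\frac1{A\Delta}\Big(\frac{e^{-k|t|}}{2k}-\frac{e^{-K|t|}}{2K}\Big).
\end{equation}
Let $\cX$ (continuous functions) and $\cY$ be the Banach spaces with norms
\[
\|w\|_\cX=\sup_t\frac{|w(t)|}{1+|t|},\qquad \|y\|_\cY=\int(1+|t|)|y|\,dt .
\]
Then $\|G*y\|_\cX\le\|G\|_\cX\|y\|_\cY$. Also $V:\cX\to\cY$ converges in norm to its value $V_0$ at $\theta=0$.

\medskip
{\bf Lemma 1.} {\it Let $\theta\to0$ and $\lambda\in\Pi$.

(i) If $\lambda\to\lambda_0\ne\pm i$, then along a subsequence $G_\lambda\to e^{-k_0|t|}/(2ik_0)$ in $\cX$, where $k_0^2=1-i\lambda_0$ and $\re k_0\ge0$. For $\lambda_0=0$ no subsequence is needed, and $\|\partial_\lambda G_\lambda\|_\cX\le C$ for small $\lambda$.

(ii) If $\lambda\to\infty$ and $h\le0\le\beta$, then $\sup|G_\lambda|\to0$.}

\smallskip
{\it Proof.} (i) Here $\Delta\to1$, $k^2\to1-i\lambda_0$ and $K\to\infty$. So the second term of eqn.(\ref{G}) tends to zero uniformly. For the first we use $|e^{-k|t|}-e^{-k_0|t|}|\le|k-k_0||t|$. The derivative bound follows from $\partial_\lambda k^2=-\partial_\lambda K^2=1/(A\Delta)$.

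(ii) If $|\Delta|\ge\frac12$, then $|K|^2\ge1/(2|\sigma|)$ and $|k|^2\ge|\rho|/(1+|\sigma\rho|^{1/2})$. Both bounds tend to infinity, and eqn.(\ref{G}) gives the claim. If $|\Delta|<\frac12$, we use $\re\sigma=(s\beta-h)/|A|^2\ge0$ to get
\[
|\rho+\xi^2+\sigma\xi^4|=\frac{|(\sigma\xi^2+\frac12)^2-\frac14\Delta^2|}{|\sigma|}\ge\frac{\frac3{16}+|\sigma|^2\xi^4}{|\sigma|}.
\]
Fourier inversion then gives $\sup|G_\lambda|\le C|\sigma|^{1/2}$. \hfill$\Box$

\smallskip
In case (i), $RV$ therefore converges in norm on $\cX$ to an operator $R_0V_0$. This limit is compact, because it maps the unit ball to functions that are uniformly bounded together with their first derivatives.

\medskip
{\bf 3.2 Eigenvalues away from the origin and the edges.}
At $\theta=0$, eqn.(\ref{ev}) becomes
\begin{equation}\label{nls}
u''-k^2u+2\phi^2(2u+v)=0,\qquad v''-m^2v+2\phi^2(u+2v)=0,
\end{equation}
with $k^2=1-i\lambda$ and $m^2=1+i\lambda$. Put $T=\tanh t$. Kaup's solutions \cite{Kaup}, which can be checked by substitution, are $J_{\pm k}$ and $\tilde J_{\pm m}$, where
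\[
J_k=e^{-kt}\big((k+T)^2,\,-\phi^2\big),\qquad \tilde J_m=e^{-mt}\big(-\phi^2,\,(m+T)^2\big).
\]

{\bf Lemma 2.} {\it As $\theta\to0$ with $h\le0\le\beta$, eigenvalues in $\Pi$ stay bounded and can accumulate only at $0$ and $\pm i$.}

\smallskip
{\it Proof.} At an eigenvalue $RV$ has norm at least $1$, so Lemma 1(ii) gives boundedness. Suppose that eigenvalues converge to $\lambda_0\notin\{0,\pm i\}$. Then $I-R_0V_0$ is not invertible, so $w=R_0V_0w$ for some $w\ne0$. This $w$ solves eqn.(\ref{nls}) with $\re k\ge0$ and $\re m\ge0$. The form of $R_0$ shows that $w$ and $w'$ are bounded, and that
\begin{equation}\label{out}
u'\pm ku\to0,\qquad v'\pm mv\to0\qquad(t\to\pm\infty).
\end{equation}

For two solutions, $[w,w_1]=uu_1'-u'u_1+vv_1'-v'v_1$ is constant. Evaluation at infinity gives
\[
[J_k,J_{-k}]=2k(k^2-1)^2\ne0,\qquad[\tilde J_m,\tilde J_{-m}]=2m(m^2-1)^2\ne0 .
\]
Each mixed bracket is an exponential times $O(\phi^2)$. It tends to zero at one end of the line, so it vanishes. Hence the four solutions form a basis on which the bracket is nondegenerate.

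By eqn.(\ref{out}), the brackets of $w$ with $J_k$ and $\tilde J_m$ vanish at $+\infty$, and those with $J_{-k}$ and $\tilde J_{-m}$ vanish at $-\infty$. So $w=0$, a contradiction. \hfill$\Box$

\smallskip
At the edge $\lambda=-i$ we have $k=0$. A basis is then $J_0$, $\partial_kJ_k|_{k=0}$ and $\tilde J_{\pm\sqrt2}$. The second grows linearly, and the last two grow exponentially at opposite ends. So the bounded solutions are the multiples of $J_0=(T^2,-\phi^2)$.

\medskip
{\bf 4.1 The edges of the continuous spectrum.}
The solution $J_0$ can turn into an internal mode under perturbation \cite{KS,PKA}. We show that such a mode is damped at least as strongly as the background.

\medskip
{\bf Lemma 3.} {\it As $\theta\to0$ in the region (\ref{reg}), eigenvalues in $\Pi$ cannot accumulate at $\pm i$.}

\smallskip
{\it Proof.} By symmetry, suppose that eigenvalues $\lambda\in\Pi$ tend to $-i$. Then $\re\zeta>0$, $\zeta\to0$, $k\to0$ and $\tilde\zeta\to-2i$. Normalize the eigenfunctions by $\|w\|_\cX=1$, and let $y=(y_1,y_2)=Vw$. Then $|y|\le C(1+|t|)\phi^2$.

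We first find the limit of $w$. Since $\re\sigma\ge0$, we have $\re K\ge|K|/2$. We also have
\[
|e^{-k|t-t'|}-e^{-k|t|}|\le|k||t'|\,e^{|k||t'|}\,e^{-|t|\re k}.
\]
So eqn.(\ref{G}) gives
\begin{equation}\label{u}
u=\alpha e^{-k|t|}+u_1+u_2,\qquad|u_1|\le Ce^{-|t|\re k},\qquad\sup|u_2|+\|u_2\|\to0 .
\end{equation}
Here $\alpha=\int y_1\,dt/(2kA\Delta)$, and $u_2$ comes from the term containing $K$. The constant $\alpha$ is bounded because $|u(0)|\le1$.

In the second component the two decay rates tend to $\sqrt2$ and $\infty$, so $|v|\le Ce^{-|t|}$. The derivatives of both kernels are uniformly bounded, so $w'$ is too. Hence a subsequence converges in $\cX$ to a nonzero bounded solution of eqn.(\ref{nls}) with $k=0$. After rescaling, $w\to J_0$. Dominated convergence and Fatou's lemma give
\begin{equation}\label{lim}
\|v\|^2\to\tfrac43,\qquad\int\phi^2(|u|^2-|v|^2)\,dt\to-\tfrac23,\qquad\|u\|\to\infty .
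\end{equation}
Moreover, $(1-\sigma\partial_t^2)u''=\rho u-y_1/A$ and $|1+\sigma\xi^2|\ge1$. So $\|u''\|\le C(1+|\zeta|\,\|u\|)$, and in the same way $\|v''\|\le C$.

Now multiply the two lines of eqn.(\ref{ev}) by $\bar u/A$ and $\bar v/\bar A$, add, integrate, and take the imaginary part. The two terms containing $W$ are complex conjugates, so they drop out. This leaves the exact identity
\begin{multline*}
(\beta\im\zeta-\re\zeta)\|u\|^2+(\beta\im\tilde\zeta+\re\zeta)\|v\|^2-(s+h\beta)(\|u''\|^2-\|v''\|^2)\\
=|A|^2\int\im(U/A)\,(|u|^2-|v|^2)\,dt .
\end{multline*}
In the region (\ref{reg}) we have $s+h\beta=o(\beta)$, $\im\sigma=o(\beta)$ and $d=\frac12\beta+o(\beta)$. Since $E/A=p(p+1)-\sigma Q$ and $N/A=\sigma P$, it follows that $\im(U/A)=(3\beta+o(\beta))\phi^2$. By eqn.(\ref{lim}), the right side is $-2\beta+o(\beta)$, and $\beta\im\tilde\zeta\,\|v\|^2=-\frac83\beta+o(\beta)$. Therefore
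\begin{equation}\label{edge}
\beta\im\zeta\,\|u\|^2-\re\zeta\,(\|u\|^2-\|v\|^2)+o(\beta)|\zeta|^2\|u\|^2=\tfrac23\beta+o(\beta).
\end{equation}

Eventually $\|u\|^2\ge2\|v\|^2$ and $\beta\le\frac12$. If $\im\zeta\le0$, the first two terms add up to at most $-\beta|\zeta|\,\|u\|^2$, so the left side is negative. If $\im\zeta>0$, then $-\pi/2<\arg\rho<\arctan\beta$, so $\re k\ge|k|/2$. Eqn.(\ref{u}) then gives $\|u\|^2\le C/|k|$, and hence $|\zeta|\,\|u\|^2\le C|k|\to0$. The left side is then at most $o(\beta)$. Both cases contradict eqn.(\ref{edge}). \hfill$\Box$

\medskip
{\bf 4.2 Eigenvalues near the origin.}
Here $h$ and $\beta$ may have either sign. The operator $L$ preserves parity. Define
\[
(n,b)=(if,\ f)\ \ \mbox{on even functions},\qquad(n,b)=(f',\ if')\ \ \mbox{on odd functions}.
\]
Phase and translation invariance give $Ln=0$, and clearly $\ip bn=0$. At $\theta=0$, for real $a_1$ and $a_2$,
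\[
L(a_1+ia_2)=L_-a_2-iL_+a_1,
\]
where $L_-=1-\partial_t^2-2\phi^2$ and $L_+=1-\partial_t^2-6\phi^2$. The kernels of $L_-$ and $L_+$ in $L^2$ are spanned by $\phi$ and $\phi'$ respectively.

\medskip
{\bf Lemma 4.} {\it There is $\ell>0$ such that, for small $\theta$ and for $\lambda\in\Pi$ with $|\lambda|\le\ell$, the problem
\begin{equation}\label{bord}
(L-\lambda)w=y+\tau b,\qquad\ip nw=0
\end{equation}
has a unique solution $(w,\tau)\in H^4\times\mathbb C$ in the given parity, for each $y\in\cY\cap L^2$ of that parity. The solution operator $\cY\to\cX\times\mathbb C$ is bounded and Lipschitz in $\lambda$, uniformly in $\theta$. As $(\lambda,\theta)\to0$ it converges in norm to the solution operator of the NLS problem.}

\smallskip
{\it Proof.} The problem is equivalent to
\[
w-RVw+\tau Rb=-Ry,\qquad\ip nw=0
\]
in $\cX\times\mathbb C$. By Lemma 1(i) the operator on the left is uniformly Lipschitz in $\lambda$, and it converges in norm to the identity plus a compact operator. So it suffices to show that the limit is injective. An element of its kernel has $w\in H^2$ and $Lw=\tau b$ at $\theta=0$. There $b$ is orthogonal to the range of $L$, so $\tau=0$. Then $w$ is a multiple of $n$, and $\ip nw=0$ gives $w=0$. \hfill$\Box$

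\smallskip
Let $(w(\lambda),\tau(\lambda))$ be the solution for $y=n$. By uniqueness, no eigenfunction with eigenvalue in this range is orthogonal to $n$. For $\lambda\ne0$, an eigenfunction can thus be scaled to $n+\lambda w$ with $\ip nw=0$, and its equation becomes $(L-\lambda)w=n$. We conclude the following in each parity.
\begin{itemize}
\item A number $\lambda\ne0$ is an eigenvalue exactly when $\tau(\lambda)=0$.
\item The kernel of $L$ is spanned by $n$, and $0$ is algebraically simple exactly when $\tau(0)\ne0$.
\end{itemize}

We also need two exact identities. They follow by differentiating $F(af(at))$ at $a=1$ and $F(e^{iat}f)$ at $a=0$. With $Z=f+tf'$,
\begin{gather}
LZ=2i\omega f+r,\qquad r=2(-\delta-Sp^4+SQ\phi^2)f,\label{Z}\\
L(itf)=2iAf'-4iSf'''.\label{gal}
\end{gather}
Put $Z_0=\phi+t\phi'$. These identities show that, as $(\lambda,\theta)\to0$, $w(\lambda)$ tends to $\frac12Z_0$ in the even case and to $-\frac12it\phi$ in the odd case. In both cases $\ip b{w(\lambda)}\to\frac12$. We decrease $\ell$ so that $|\ip b{w(\lambda)}|\ge\frac14$.

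\medskip
{\bf 5. Energy and momentum balance.}
The balance equations of \cite{AMA,book} now locate the zeros of $\tau$. The energy balance is
\begin{equation}\label{en}
\ip\Psi{F(\Psi)}=\int\Big[\delta|\Psi|^2-\beta|\Psi_t|^2-s|\Psi_{tt}|^2+\re E\,|\Psi|^4+\re N\,|\Psi|^6\Big]dt .
\end{equation}
The momentum balance $\ip{i\Psi_t}{F(\Psi)}$ is also linear in $\delta$, $\beta$, $s$, $\re E$ and $\re N$, because the remaining terms of $F$ conserve momentum. These five coefficients are $O(\eta)$. We differentiate the two balances at $f$, use $F(f)=0$, and integrate by parts. In each parity this gives a function $q$ with
\[
\ip b{Lw}=\ip qw\quad(w\in H^4),\qquad\|q\|_\cY\le C\eta .
\]
Pairing eqn.(\ref{bord}) with $b$ yields $\tau\|b\|^2=\ip qw-\lambda\ip bw$. Therefore
\begin{equation}\label{M}
\tau(\lambda)=0\iff\lambda=M(\lambda):=\frac{\ip q{w(\lambda)}}{\ip b{w(\lambda)}} .
\end{equation}
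The function $M$ is real for real $\lambda$. By Lemma 4, both $M$ and its Lipschitz constant are $O(\eta)$.

\smallskip
{\it Energy (even modes).} We define $\Lambda=M(0)$ and prove eqn.(\ref{Lam}). Let $w_2$ solve eqn.(\ref{bord}) with $\lambda=0$ and $y=-r$. By eqn.(\ref{Z}), $2\omega\,w(0)$ differs from $Z+w_2$ by a multiple of $if$. Now $if$ is orthogonal to both $q$ and $f$. Also $\ip fZ=1$ and $\ip qZ=\ip f{LZ}=\ip fr$. Hence
\begin{equation}\label{Lex}
\Lambda=\frac{\ip fr+\ip q{w_2}}{1+\ip f{w_2}} .
\end{equation}
We use $\int\phi^2dt=2$, $\int\phi^4dt=\frac43$ and $hd=\frac12h\beta+o(\Sigma)$. The first term in the numerator is
\begin{align*}
\ip fr&=-4\delta-4\re(Sp^4)+\tfrac83\re(SQ)\\
&=-4\delta-4(s+4hd)+\tfrac83(20s+46hd)+o(\Sigma)\\
&=-4\delta+\tfrac{148}3s+\tfrac{160}3h\beta+o(\Sigma).
\end{align*}
For the second term, eqns.(\ref{exp}), (\ref{Z}) and (\ref{en}) give, in the norm of $\cY$,
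\begin{align*}
q&=2\delta f+2\beta f''-2sf''''+4\re E\,\phi^2f+6\re N\,\phi^4f\\
&=2\beta(\phi-\phi^3)+O(|\delta|+s)+o(\beta),\\
r&=2ih(\phi-20\phi^3)+O(|\delta|+s)+o(h).
\end{align*}
Since $L_+\phi=-4\phi^3$ and $L_+Z_0=-2\phi$, Lemma 4 gives
\[
w_2=h(10\phi-Z_0)+O(|\delta|+s)+o(h)\quad\mbox{in }\cX .
\]
Finally $\int\phi Z_0\,dt=\int\phi^3Z_0\,dt=1$, so
\[
\ip q{w_2}=2h\beta\int(\phi-\phi^3)(10\phi-Z_0)\,dt+o(\Sigma)=\tfrac{40}3h\beta+o(\Sigma).
\]
The denominator of eqn.(\ref{Lex}) tends to $1$. Hence $\Lambda=-4\delta+\frac{148}3s+\frac{200}3h\beta+o(\Sigma)$, which is eqn.(\ref{Lam}).

\smallskip
{\it Momentum (odd modes).} By eqn.(\ref{gal}),
\[
\ip q{itf}=\ip{if'}{L(itf)}=2\beta\|f'\|^2+4s\|f''\|^2 .
\]
We have $w(\lambda)=-\frac12itf+o(1)$ in $\cX$, and $\|f'\|^2\to\frac23$. So, as $(\lambda,\theta)\to0$ in the region (\ref{reg}),
\begin{equation}\label{odd}
M(\lambda)=-\tfrac43\beta+o(\beta).
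\end{equation}

\medskip
{\bf 6. Stable and unstable solitons.}
We can now prove the Theorem.

\smallskip
(a) If $\Lambda>0$, the even function-space problem has $\lambda-M(\lambda)$ negative at $\lambda=0$ and positive at $\lambda=\ell$. By eqn.(\ref{M}) there is a positive eigenvalue. The strong unstable manifold \cite[Ch.~5]{Henry} then contains a nonconstant solution that tends to $f$ as $z\to-\infty$. The family $e^{i\chi}f(t-t_0)$ is closed and consists of equilibria, so this solution is at a positive distance from it at $z=0$. The family is therefore unstable. If $\Lambda=0$, then $\tau(0)=0$ and there is a generalized eigenfunction.

\smallskip
(b) If $\Lambda<0$, we are in the region (\ref{reg}). By Lemmas 2 and 3, all eigenvalues in $\Pi=\{\re\lambda>\delta\}$ tend to $0$ uniformly as $\theta\to0$.

In the odd case, eqn.(\ref{odd}) shows that a small solution of $\lambda=M(\lambda)$ would have $\re\lambda<-\beta<\delta$. So there is none in $\Pi$. In the even case, a solution satisfies $|\lambda-\Lambda|\le C\eta|\lambda|$, so $\re\lambda\le\Lambda/2$. In both cases $\tau(0)\ne0$. This proves the statement about the spectrum.

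For nonlinear stability we use the following result \cite[Theorem 2.1]{PSZ}. Consider a parabolic equation with $C^1$ nonlinearity whose linear part has maximal $L^p$ regularity. Suppose that the equilibria near a given one form a $C^1$ manifold tangent to the kernel of the linearization. Suppose also that $0$ is semisimple and that the remaining spectrum has negative real part. Then the equilibrium is stable in the trace space, and nearby solutions converge exponentially to points of the manifold.

We take $p=2$, with base space $L^2$, domain $H^4$ and trace space $H^2$. Maximal regularity holds because $s>0$, and the lower-order terms of $F$ are smooth from $H^2$ to $L^2$. By the implicit function theorem, all equilibria near $f$ lie on a graph over the two-dimensional kernel of $L$. The functions $e^{i\chi}f(t-t_0)$ fill this graph near $f$. So the result applies, and $f$ is stable.

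\smallskip
(c) Keep the scaling fixed and vary the coefficients. The derivative of $F$ with respect to the profile and the frequency is $(w,\omega_1)\mapsto Lw-\omega_1\,if$. Since $0$ is simple on even functions, this is an isomorphism from
\[
\{w\in H^4:\ w\mbox{ even},\ \ip{if}w=0\}\times\mathbb R
\]
onto the even functions in $L^2$. The implicit function theorem gives a soliton for all nearby coefficients.

The new linearization is close to $L$ as a map from $H^4$ to $L^2$. It is therefore uniformly sectorial, and for a small fixed $\gamma>0$ its spectrum in $\re\lambda\ge-\gamma$ still has total multiplicity two. The phase and translation modes account for this multiplicity, so the argument of (b) applies again. \hfill$\Box$

\smallskip
The stable set is not empty. Take $D=2$, $g=1$ and
\[
\beta=x,\qquad h=-x,\qquad s=\tfrac12x^2,\qquad\delta=-x^2,
\]
with the other coefficients fixed by eqn.(\ref{exact}). As $x\to0^+$,
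\[
d\sim\tfrac12x,\qquad\epsilon\sim\tfrac14x,\qquad\nu\sim6x,\qquad\mu\sim-\tfrac{13}4x^2,\qquad\Lambda\sim-38x^2 .
\]
So this exact soliton is stable for all small $x>0$. With $s=\frac65x^2$ instead, $\Lambda\sim-\frac{52}{15}x^2$ and $\mu\sim\frac{19}{20}x^2$. The soliton is then stable even though the quintic term supplies gain.

By eqn.(\ref{reg}), the solitons with $h\ge0$ or $\beta\le0$ are unstable. So are the unchirped ones: for $d=0$, eqn.(\ref{d}) gives $\beta=|\delta|+s$, which is outside that region.

\medskip
{\bf Conclusion.}
Near the NLS limit, the sign of $\Lambda$ decides the stability of the exact bright solitons of the quintic complex S-H equation. An open part of this family attracts all nearby pulses exponentially, and these stable solitons survive any small change of the coefficients. Stability needs chirp, filtering with $\beta>0$, and fourth-order dispersion with $h<0$, acting together through the product $h\beta$. The result is local: we have not estimated $\theta_0$, and strongly chirped solitons and black solitons remain to be studied.

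\end{document}
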